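# Lossy Cavity QED with Interacting Quantum Gases: Mean-Field Phases Survive for Times Linear in the Atom Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase diagrams of driven quantum gases in optical cavities are commonly obtained by minimizing a mean-field free energy, although photon loss makes these systems open. Existing proofs of mean-field theory for lossy cavities exclude short-range interactions, and their error bounds reach times of order $\ln N$ for $N$ atoms. We prove that every strict local minimum of the mean-field free energy is stable under the full master equation for all times $t=o(N)$. The result holds for bosons, fermions and spins, for arbitrary interactions, and at any temperature. It includes critical points and metastable phases. It requires a constant dispersive cavity shift, as in the Dicke model and the commensurate cavity Hubbard models; we also bound the effect of a weakly fluctuating shift. The proof rests on an exact operator identity that limits the heating rate independently of the atoms. The same identity rules out macroscopic limit cycles. A solvable example shows that the linear time scale is optimal.

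**Keywords:** cavity QED, quantum gases, self-organization, Dicke superradiance, mean-field theory, metastability

## 1. Introduction

### 1.1 Historical remarks

Hepp and Lieb showed that mean-field theory gives the exact thermodynamics of the Dicke model [2]. The superradiant transition was later observed with a driven condensate [3]. Lattice experiments then added strong on-site repulsion and found insulating, supersolid and metastable phases [4,5].

The theory of these experiments is reviewed by Mivehvar, Piazza, Donner and Ritsch [1]. Its central tool is a self-consistent state in which the field is coherent and the atoms are in their ground or thermal state. Photon loss enters only through the stationary field amplitude. The review justifies this by a kinetic estimate [6]: the cavity redistributes the atoms at a rate proportional to $1/N$.

### 1.2 Mean-field theory in the presence of photon loss

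The self-consistent state is generally not the true steady state. Semiclassical, kinetic and numerical studies find prethermal regimes, loss-induced temperatures, non-thermal distributions and additional bistabilities [6–10]. They do not give error bounds at large $N$, and Ref. [9] stresses that the validity of mean-field theory for interacting atoms remains unclear.

Rigorous results began with finite-time limits for cavity models [11]. Carollo and Lesanovsky [12] obtained an error of order $e^{Ct}/N$ for open Dicke models, which is small for $t\lesssim\ln N$. Later theorems cover time-dependent generators, power-law couplings and correlated initial states [13–15]. All of these take $N\to\infty$ at fixed time, and none allows Hubbard-type short-range couplings.

### 1.3 The present article

#### 1.3.1 Scope

For the self-consistent phases we extend the proven time range from $\ln N$ to the optimal scale $N$, and we allow an arbitrary atomic Hamiltonian. We assume no thermalization, spectral gap, weak coupling or fast cavity. Unlike Refs. [11–15], we do not follow general time-dependent mean-field trajectories.

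Several ingredients have precedents. The loss-renormalized cavity stiffness is known from the open Dicke model [16]. Classical Lyapunov functions have been used for lossy Dicke-type models [17], and Popov-type Lyapunov operators in quantum control [18]. The term $\{x,p\}$ that relates photon loss to Brownian motion goes back to Lindblad [19]. We use Holevo's entropy inequality [20] and Kushner's idea of stopping a Lyapunov function [21]. The new elements are an exact many-body energy balance and its combination with these tools into a lifetime theorem.

#### 1.3.2 Structure

Section 2 defines the model and states the result. Section 3 derives the balance laws, and Section 4 completes the proof. Section 5 gives applications, and Section 6 proves optimality.

## 2. Fundamentals: interacting atoms coupled to one lossy mode

### 2.1 The basic model

Set $\hbar=k_B=1$ and $a=(x+ip)/\sqrt2$. The system obeys

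$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\left(2a\rho a^\dagger-\{a^\dagger a,\rho\}\right),\qquad
H=H_A+(\Delta+B)\,a^\dagger a+g\,x\,\Theta. \tag{1}
$$

Here $\kappa>0$, and $\Delta>0$ corresponds to a pump that is red detuned from the cavity. The Hermitian operators $H_A$, $\Theta$ and $B$ act on the atoms. We assume

$$
\|\Theta\|\le N,\qquad \|B\|\le b\Delta,\qquad g=\gamma/\sqrt N. \tag{2}
$$

The atomic Hamiltonian $H_A$ is arbitrary. To avoid domain questions we take the atomic Hilbert space to be finite dimensional. This covers Hubbard models at fixed $N$ and continuum gases with any ultraviolet cutoff. No constant below depends on the dimension.

Equation (1) is the basic model of Ref. [1], with $g=\sqrt2\,\eta_0$ and $\Delta=-\delta_c$. The operator $B$ is the non-constant part of the dispersive shift. It vanishes in the Dicke model and in the commensurate cavity Hubbard models, so that $b=0$. In the continuum one may take $b=N|U_0|/2\Delta$.

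### 2.2 Mean-field description

Define the cavity stiffness and a sheared momentum,

$$
K=\frac{\Delta^2+\kappa^2}{\Delta},\qquad P=p-\frac\kappa\Delta x,\qquad [x,P]=i .
$$

At temperature $T\ge0$ the Landau function is

$$
\Phi(x)=\tfrac12Kx^2+F(x),\qquad F(x)=-T\ln\operatorname{Tr}e^{-(H_A+gx\Theta)/T}. \tag{3}
$$

At $T=0$, $F$ is the ground-state energy. All atomic correlations are kept in $F$. We write $\varphi_N(q)=\Phi(\sqrt Nq)/N$.

Let $x_*=\sqrt Nq_*$ be a local minimum with a barrier. By this we mean that, for some $r,w>0$,

$$
\varphi_N(q)-\varphi_N(q_*)\ge
\begin{cases}0,&|q-q_*|<r/2,\\ w,& r/2\le|q-q_*|\le2r.\end{cases} \tag{4}
$$

Deeper minima may exist elsewhere. Let $\sigma_*$ be the Gibbs state, or a ground state, of $H_*=H_A+gx_*\Theta$.

The variational principle gives $F(x)\le F(x_*)+g(x-x_*)\operatorname{Tr}\sigma_*\Theta$. Since $x_*$ is a local minimum, it follows that $Kx_*=-g\operatorname{Tr}\sigma_*\Theta$. The coherent state with $\langle x\rangle=x_*$ and $\langle P\rangle=0$ therefore has the usual self-consistent amplitude,

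$$
\alpha_*=\frac{\eta_0\operatorname{Tr}\sigma_*\Theta}{\delta_c+i\kappa}.
$$

Put $u=x-x_*$. Both $K|x_*|$ and the Lipschitz constant of $F$ are at most $\gamma\sqrt N$. Hence

$$
\Phi(x)-\Phi(x_*)\ge\tfrac12Ku^2-2\gamma\sqrt N|u|\ge\tfrac14Ku^2-4\gamma^2N/K. \tag{5}
$$

We measure the distance of an atomic state $\sigma$ from $\sigma_*$ by

$$
e(\sigma)=\frac1N\left[\operatorname{Tr}\sigma H_*-TS(\sigma)-F(x_*)\right]\ge0,
$$

where $S$ is the von Neumann entropy. At $T=0$ this is the excess energy per atom. At $T>0$ it is $T$ times the relative entropy per atom.

### 2.3 The main result

Suppose that the $x$ quadrature of the output light is recorded by homodyne detection, which does not change the averaged evolution (1). Divide $[0,t]$ into $n$ bins of width $h$. Let $Y_k$ be the mean current in bin $k$, in units of $x$.

**Lifetime bound.** *Assume Eqs. (2) and (4), with $N\ge8$ and $b\le1/32$. Start from $\rho(0)=\sigma\otimes|\alpha_*\rangle\langle\alpha_*|$, and let $\sigma_t$ be the atomic state at time $t$. Set*

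$$
\varepsilon=\frac{\ln N+\kappa t}{N}+\frac{e(\sigma)}{\Delta}+b+b^2\kappa t. \tag{6}
$$

*There are constants $h_0$ and $C$, depending only on $\Delta,\kappa,\gamma,T,r,w$, such that for $t=nh$ with $h_0/2\le h\le h_0$,*

$$
\operatorname{Prob}\Big[\max_{k\le n}|Y_k-x_*|\ge r\sqrt N\Big]\le C\varepsilon, \tag{7}
$$

$$
\frac{\langle u^2\rangle_t}{N}\le4r^2+C\varepsilon,\qquad
e(\sigma_t)+\frac{\Delta\langle P^2\rangle_t}{4N}\le4\gamma r+C(\varepsilon+\sqrt\varepsilon). \tag{8}
$$

For $b=0$ and $\sigma=\sigma_*$, the probability that the record has left the chosen well by time $t$ is thus at most $C(\ln N+\kappa t)/N$.

To take the thermodynamic limit, suppose that $\varphi_N(q)-\varphi_N(0)$ converges to a function with a strict local minimum. The convergence is locally uniform by the Lipschitz bound. Choose $q_*$ to minimize $\varphi_N$ on a small fixed interval around that minimum. Then, for every small $r$, Eq. (4) holds at large $N$ with an $N$-independent $w$.

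Letting first $N\to\infty$ and then $r\to0$ gives

$$
\frac1N\langle(a-\alpha_*)^\dagger(a-\alpha_*)\rangle_t\to0,\qquad e(\sigma_t)\to0\qquad\text{for }1\le\kappa t=o(N). \tag{9}
$$

This holds whenever $e(\sigma)\to0$ and $b=O(N^{-1/2})$, in particular for $b=0$. The minimum may have zero curvature, so critical points are included.

Below, $C$ denotes any constant with the dependence stated above.

## 3. Exact balance laws: energy, entropy and free energy

### 3.1 Energy

The suitable energy is not $H$ but

$$
\begin{aligned}
\mathcal E&=H+\frac\Delta2-\frac\kappa2\{x,p\}+\frac{\kappa^2}{\Delta}x^2\\
&=H_A+gx\Theta+\tfrac12Kx^2+\tfrac12\Delta P^2+Ba^\dagger a .
\end{aligned} \tag{10}
$$

With $D=\Delta+B$, the adjoint generator gives

$$
\begin{aligned}
\mathcal L^\dagger H&=-\kappa D(x^2+p^2-1)-\kappa gx\Theta,\\
\mathcal L^\dagger\{x,p\}&=2D(p^2-x^2)-2gx\Theta-2\kappa\{x,p\},\\
\mathcal L^\dagger x^2&=D\{x,p\}-2\kappa x^2+\kappa .
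\end{aligned}
$$

In the combination (10), the extensive terms $gx\Theta$ cancel. Substituting $p=P+\kappa x/\Delta$ also removes the terms in $x^2$. We obtain

$$
\mathcal L^\dagger\mathcal E=\kappa(K+B)-2\kappa DP^2-\frac{\kappa^2}{\Delta}B\{x,P\}. \tag{11}
$$

For a constant dispersive shift this reads

$$
\boxed{\ \mathcal L^\dagger\mathcal E=\kappa K-2\kappa\Delta P^2\ } \tag{12}
$$

No atomic operator appears on the right. The whole system gains energy at a rate of at most $\kappa K$, whatever $N$, $g$ and $H_A$ are.

For $b>0$ we need a bound on the photon number. Since $\mathcal L^\dagger a^\dagger a=-2\kappa a^\dagger a-gp\Theta$,

$$
\frac{d}{dt}\langle a^\dagger a\rangle\le-2\kappa\langle a^\dagger a\rangle+\gamma\sqrt{2N\langle a^\dagger a\rangle}.
$$

The inequality $\langle a^\dagger a\rangle\le\gamma^2N/2\kappa^2$ holds initially and is therefore preserved. In particular,

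$$
\langle x^2\rangle_t\le2\langle a^\dagger a\rangle_t+1\le CN. \tag{13}
$$

The last term of Eq. (11) is at most $\frac12\kappa\Delta P^2+2\kappa^3b^2x^2/\Delta$. Using $D\ge3\Delta/4$ and $B\le K$, we find

$$
\mathcal L^\dagger\mathcal E\le2\kappa K-\kappa\Delta P^2+Cb^2x^2. \tag{14}
$$

### 3.2 Entropy

If a channel satisfies $\Lambda(\mathbb 1)\le c\,\mathbb 1$, then every state of finite entropy obeys [20]

$$
S(\Lambda\rho)\ge S(\rho)-\ln c. \tag{15}
$$

To see this, write the output eigenvalues as $\lambda_j'=\sum_iA_{ji}\lambda_i$, where $A_{ji}\ge0$, $\sum_jA_{ji}=1$ and $\sum_iA_{ji}\le c$. Jensen's inequality gives

$$
S(\Lambda\rho)-S(\rho)=-\sum_{ij}A_{ji}\lambda_i\ln\frac{\lambda_j'}{\lambda_i}\ge-\ln\sum_{ij}A_{ji}\lambda_j'\ge-\ln c .
$$

Pure photon loss maps $|\alpha\rangle$ to $|e^{-\kappa t}\alpha\rangle$. By the coherent-state resolution of the identity, it maps $\mathbb 1$ to $e^{2\kappa t}\mathbb 1$. Unitary evolution preserves $\mathbb 1$, so the Trotter formula yields

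$$
e^{t\mathcal L}(\mathbb 1)\le e^{2\kappa t}\,\mathbb 1. \tag{16}
$$

One lossy mode thus removes entropy at a rate of at most $2\kappa$.

### 3.3 Free energy and the Landau function

Define $\mathcal F(\rho)=\operatorname{Tr}\rho\,\mathcal E-TS(\rho)-\Phi(x_*)$. The initial coherent state has $\langle u^2\rangle=1/2$ and $\langle P^2\rangle=K/2\Delta$, so

$$
\mathcal F(\rho(0))\le Ne(\sigma)+K/2+CbN. \tag{17}
$$

Equations (13)–(17) imply

$$
\mathcal F(\rho(t))\le CN\varepsilon. \tag{18}
$$

We next show that $\mathcal F$ controls the distribution of $x$ in any state. Introduce

$$
\mathcal E'=\frac{\Delta P^2}{4}+\big[H_A+gx\Theta-F(x)\big]+\frac{Ku^2}{2N}.
$$

For each $x$, the operator in brackets has atomic partition function equal to one. Also, $P$ is obtained from $p$ by conjugation with an $x$-dependent phase. The Golden–Thompson inequality $\operatorname{Tr}e^{-A_1-A_2}\le\operatorname{Tr}e^{-A_1}e^{-A_2}$ [22] therefore gives

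$$
\operatorname{Tr}e^{-\mathcal E'/T}\le\int\frac{dx\,dP}{2\pi}\,e^{-\Delta P^2/4T-Ku^2/2NT}=T\sqrt{\frac{2N}{\Delta K}}.
$$

By the Gibbs variational principle, $\langle\mathcal E'\rangle-TS\ge-C\ln N$. At $T=0$ the same bound follows from $\mathcal E'\ge0$.

Using $p^2\le2P^2+2\kappa^2x^2/\Delta^2$, we also have

$$
Ba^\dagger a\ge-b\Delta P^2-bKx^2\ge-\tfrac14\Delta P^2-2bKu^2-CbN .
$$

Combining the two bounds gives, for every state of finite energy,

$$
\mathcal F(\rho)\ge\langle G(x)\rangle_\rho-C(\ln N+bN),\qquad
G(x)=\Phi(x)-\Phi(x_*)-\Big(2b+\frac1{2N}\Big)Ku^2. \tag{19}
$$

Since $2b+1/2N\le1/8$, Eq. (5) implies

$$
G(x)\ge\tfrac18Ku^2-4\gamma^2N/K. \tag{20}
$$

## 4. Lifetime of a self-ordered phase: proof of the main result

Equation (18) alone does not confine the system to its well. It could move to a symmetry-related minimum, or release an extensive energy by falling into a deeper one. We therefore stop the evolution when the record first reaches the barrier.

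### 4.1 The homodyne record

The input–output equations for the field and the integrated current $I$ are [23,24]

$$
dx=v\,dt-\sqrt{2\kappa}\,dW,\qquad dI=x\,dt+\frac{dW}{\sqrt{2\kappa}}. \tag{21}
$$

Here $W$ is the vacuum input quadrature, with $\langle dW^2\rangle=dt/2$. The velocity is $v=\mathcal L^\dagger x=DP+\kappa Bx/\Delta$, so

$$
v^2\le4\Delta^2P^2+2\kappa^2b^2x^2. \tag{22}
$$

We use two standard facts [24]. The record commutes with itself and with all later system operators. Future increments of $W$ are independent of the past.

Put $t_k=kh$, $Y_k=[I(t_k)-I(t_{k-1})]/h$ and $Y_0=x_*$. We call the event in Eq. (7) an *escape*. Let $\tau$ be the first $k$ with $|Y_k-x_*|\ge r\sqrt N$, and set $\tau=n$ if there is none.

Let $\Pi_k$ project onto $\tau\ge k$. It depends only on $Y_1,\dots,Y_{k-1}$. Let $X$ be the outcome of measuring $x$ at time $t_\tau$, and define

$$
Q=\sum_{k=1}^n\int_{t_{k-1}}^{t_k}\langle\Pi_kP(s)^2\rangle\,ds .
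$$

### 4.2 Free-energy balance at the stopping time

Let $\rho_k$ and $\tilde\rho_k$ be the unnormalized states at time $t_k$ on the events $\tau=k$ and $\tau>k$. They satisfy

$$
e^{h\mathcal L}\tilde\rho_{k-1}=\rho_k+\tilde\rho_k,\qquad\tilde\rho_0=\rho(0),\qquad\tilde\rho_n=0 .
$$

Apply Eq. (14) in each bin, use Eq. (13), and sum over $k$. The terms in $\tilde\rho_k$ telescope, leaving

$$
\sum_k\operatorname{Tr}\rho_k\mathcal E+\kappa\Delta Q\le\langle\mathcal E\rangle_0+2\kappa Kt+Cb^2Nt. \tag{23}
$$

The map $\rho(0)\mapsto\bigoplus_k\rho_k$ is a channel. Its $k$th block is dominated by $e^{t_k\mathcal L}$, so Eq. (15) applies with $c=e^{2\kappa t}$. With $\pi_k=\operatorname{Tr}\rho_k$ and $-\sum_k\pi_k\ln\pi_k\le\ln n$, this gives

$$
\sum_k\pi_kS(\rho_k/\pi_k)\ge S(\rho(0))-2\kappa t-\ln n. \tag{24}
$$

Note that $\ln n\le2t/h_0$. We now apply Eq. (19) to each state $\rho_k/\pi_k$ and use Eqs. (17), (23) and (24). The result is

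$$
\mathbb E\,G(X)+\kappa\Delta Q\le CN\varepsilon. \tag{25}
$$

### 4.3 The field cannot skip the barrier

The quantity $Q$ also limits how far the field moves within one bin. For $j=k-1$ or $j=k$, Eq. (21) gives

$$
Y_k-x(t_j)=\int_{t_{k-1}}^{t_k}\vartheta_jv\,ds+\int_{t_{k-1}}^{t_k}\Big(\frac1{h\sqrt{2\kappa}}-\sqrt{2\kappa}\,\vartheta_j\Big)dW .
$$

The weights are $\vartheta_{k-1}=(t_k-s)/h$ and $\vartheta_k=-(s-t_{k-1})/h$, both of modulus at most one. The Cauchy–Schwarz inequality and the Itô isometry yield

$$
\langle\Pi_k[Y_k-x(t_j)]^2\rangle\le\mu_k:=2h\int_{t_{k-1}}^{t_k}\langle\Pi_kv^2\rangle\,ds+\frac{(1+2\kappa h)^2}{2\kappa h}. \tag{26}
$$

Set $\mu_0=1/2$. Insert $x(t_{k-1})$ between $Y_k$ and $Y_{k-1}$, and use $\Pi_k\le\Pi_{k-1}$. This gives $\langle\Pi_k(Y_k-Y_{k-1})^2\rangle\le2\mu_k+2\mu_{k-1}$.

Now define

$$
Z=(Y_\tau-Y_{\tau-1})^2+(X-Y_\tau)^2 .
$$

The indicator of $\tau=k$ is at most $\Pi_k$. With Eqs. (13) and (22) we obtain

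$$
\mathbb EZ\le1+5\sum_{k=1}^n\mu_k\le40h\Delta^2Q+CN\varepsilon. \tag{27}
$$

### 4.4 The escape probability

Let $C_1=4(w+4\gamma^2/K)/r^2$. We claim that every outcome satisfies

$$
G(X)\ge wN\,\mathbf 1_{\rm escape}-C_1Z-C(1+bN). \tag{28}
$$

If $Z\ge r^2N/4$, this follows from Eq. (20).

If $Z<r^2N/4$, both differences in $Z$ are smaller than $r\sqrt N/2$. Since $|Y_{\tau-1}-x_*|<r\sqrt N$, we have $|X-x_*|<2r\sqrt N$. On an escape we also have $|X-x_*|>r\sqrt N/2$. The barrier condition (4) then gives Eq. (28).

Choose

$$
h_0=\frac{\kappa}{80\,C_1\Delta}.
$$

Averaging Eq. (28) and using Eqs. (25) and (27) yields

$$
wN\operatorname{Prob}[\text{escape}]+\tfrac12\kappa\Delta Q\le CN\varepsilon .
$$

This proves Eq. (7). Together with Eq. (27), it also gives $\mathbb EZ\le CN\varepsilon$.

### 4.5 The state at the final time

If $|x(t)-x_*|>2r\sqrt N$, then either an escape occurred or $Z>r^2N$. The probability of this event is therefore at most $C\varepsilon$.

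By Eqs. (18) and (19), $\langle G\rangle_t\le CN\varepsilon$. For $|u|\le2r\sqrt N$ we have $G\ge-C(1+bN)$, and elsewhere we use Eq. (20). It follows that

$$
\langle u^2\,\mathbf 1_{|u|>2r\sqrt N}\rangle_t\le CN\varepsilon,
$$

which proves the first part of Eq. (8).

For the second part, write

$$
\mathcal E=H_*+\tfrac12Kx_*^2+\tfrac14\Delta P^2+u(g\Theta+Kx_*)+\big[\tfrac14\Delta P^2+\tfrac12Ku^2\big]+Ba^\dagger a .
$$

Entropy is subadditive between atoms and cavity. The oscillator in brackets has free energy at least $-C$. Moreover, $\|g\Theta+Kx_*\|\le2\gamma\sqrt N$ and $\langle Ba^\dagger a\rangle\ge-CbN$. Equation (18) therefore gives

$$
Ne(\sigma_t)+\tfrac14\Delta\langle P^2\rangle_t\le CN\varepsilon+2\gamma\sqrt{N\langle u^2\rangle_t}.
$$

Inserting the first part of Eq. (8) completes the proof. ∎

## 5. Applications: thresholds, Hubbard models and limit cycles

In this section $b=0$.

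### 5.1 Atomic observables and the superradiant threshold

Let $O$ be an extensive atomic observable, such as the kinetic energy or the number of doubly occupied sites. Let $f_N(s)$ be the free energy per atom of $H_*+sO$. The variational principle gives

$$
s\langle O\rangle_t/N\ge f_N(s)-f_N(0)-e(\sigma_t).
$$

Suppose that $f_N(s)-f_N(0)$ has a limit that is differentiable at $s=0$. Taking both signs of $s$ in this inequality and using Eq. (9) shows that $\langle O\rangle_t/N$ keeps its equilibrium value for all $t=o(N)$.

Next suppose that the limiting Landau function behaves as $\frac12(K-\gamma^2\chi)q^2+o(q^2)$ near $q=0$. Here $\chi$ is the exact static susceptibility per atom. The normal state is then stable for all $t=o(N)$ whenever

$$
2N\eta_0^2\,\chi<\frac{\delta_c^2+\kappa^2}{-\delta_c}. \tag{29}
$$

For the Dicke model at $T=0$, $\chi=1/2\omega_0$, and Eq. (29) reproduces the threshold of Ref. [1]. The linear stability condition thus guarantees nonlinear stability of the full quantum evolution.

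### 5.2 Metastability in the extended Bose–Hubbard model

Consider unit filling at $T=0$, with on-site repulsion $U$ and with $\Theta$ the even–odd imbalance. Without hopping,

$$
\varphi_N(q)=\tfrac12Kq^2+\min\{0,\;U/2-\gamma|q|\}.
$$

For $\gamma^2>KU/2$, the Mott minimum at $q=0$ coexists with density-wave minima at $q=\pm\gamma/K$. A hopping amplitude $J$ changes $\varphi_N$ by at most $z|J|$, where $z$ is the coordination number.

For small $J$, all three minima therefore satisfy Eq. (4) uniformly in $N$. Each has a lifetime at least proportional to $N$, even when it is not the global minimum. This establishes, for the homogeneous lossy model, metastability of the kind observed in Ref. [5].

### 5.3 An explicit bound for several modes

At $T=0$ one has $\mathcal E\ge\Phi(x)$ as operators. Equation (12) is also additive over modes with couplings $g_\nu x_\nu\Theta_\nu$, even if the $\Theta_\nu$ do not commute. Starting from the self-consistent state, we obtain

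$$
\langle\Phi(\mathbf x)\rangle_t-\Phi(\mathbf x_*)\le\sum_\nu K_\nu\left(\tfrac12+\kappa_\nu t\right)
$$

for every $N$ and $t$. With $M$ comparable modes, a system prepared in a global minimum keeps that Landau energy per atom as long as $M(1+\kappa t)\ll N$.

### 5.4 Absence of macroscopic limit cycles

Take any initial state with $E=\langle\mathcal E\rangle_0-\inf\operatorname{spec}\mathcal E=O(N)$. Equation (12) gives

$$
2\kappa\Delta\int_0^t\langle P^2\rangle\,dt'\le E+\kappa Kt .
$$

Since now $v=\Delta P$, Eq. (21) implies, for any fixed delay $s$,

$$
\frac1{Nt}\int_0^t\big\langle[x(t'+s)-x(t')]^2\big\rangle\,dt'
\le\frac{s^2\Delta\,[E+\kappa K(t+s)]}{\kappa Nt}+\frac{2\kappa s}{N}.
$$

The right side vanishes as $N,t\to\infty$ in either order. No atomic interaction can therefore sustain macroscopic field oscillations with an $N$-independent period.

Known non-stationary phases are consistent with this. They use a fluctuating dispersive shift [25] or a coupling to both quadratures [26].

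## 6. Optimality: extensive heating at times of order $N$

We construct a model with $b=0$, $T=0$ and $\sigma=\sigma_*$ in which $e(\sigma_t)$ is of order one at $t\propto N$. In this section constants may also depend on a fixed frequency $\omega$.

### 6.1 Atoms in harmonic wells

Take $N=2m-1$ vibrational modes $c_j$, with $|j|<m$, and set

$$
H_A=\sum_j\omega_jc_j^\dagger c_j,\quad \Theta=\sum_j\theta_j(c_j+c_j^\dagger),\quad
\omega_j=\omega\Big(2+\frac jm\Big),\quad\theta_j^2=1-\frac{|j|}m .
$$

All modes start in vacuum. Put $R^2=\kappa^2+(\Delta+3\omega)^2$. Fix $\gamma>0$ so small that $\nu:=2\pi\gamma^2/\omega\kappa\le\kappa/10R$.

Completing the square gives $H_A/2+gx\Theta\ge-2\gamma^2x^2/\omega\ge-Kx^2/4$. Equation (12) therefore implies

$$
\langle H_A\rangle_t+\tfrac12K\langle x^2\rangle_t\le K(1+2\kappa t). \tag{30}
$$

### 6.2 A lower bound on the heating

The Langevin equations are linear. With a subscript $0$ for uncoupled evolution and $*$ for causal convolution, they read

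$$
x=x_0-g\,(e^{-\kappa s}\sin\Delta s)*\Theta,\qquad
\Theta=\Theta_0-2g\,\big[\sin(2\omega s)\,\mathsf F_m(\omega s/m)\big]*x .
$$

Here $\mathsf F_m(y)=\sum_j\theta_j^2e^{ijy}$ is the Fejér kernel. It is non-negative, and $\int_0^\pi\mathsf F_m\,dy=\pi$.

Eliminating $\Theta$ gives a Volterra equation for $x$. On $[0,t_N]$, with $t_N=\pi m/\omega$, its kernel has $L^1$ norm at most $2g^2t_N/\kappa\le\nu$.

Let $\xi(s)$ be the coefficient of the input creation operator $a_{\rm in}^\dagger(t-s)$ in $x(t)$. Without atoms it is $\xi_0(s)=-\sqrt\kappa\,e^{-(\kappa-i\Delta)s}$. The Neumann series gives

$$
\int_0^{t_N}|\xi-\xi_0|\,ds\le\frac{\nu}{(1-\nu)\sqrt\kappa}\le\frac{\sqrt\kappa}{9R}.
$$

For $1/\kappa\le s\le t\le t_N$, the coefficient of $a_{\rm in}^\dagger(t-s)$ in $c_j(t)$ therefore has modulus

$$
g\theta_j\Big|\int_0^se^{i\omega_js'}\xi(s')\,ds'\Big|
\ge\frac{g\theta_j\sqrt\kappa}{R}\Big(1-e^{-1}-\frac19\Big)\ge\frac{g\theta_j\sqrt\kappa}{2R}.
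$$

In vacuum, $\langle c_j^\dagger c_j\rangle_t$ is the squared norm of all creation-operator coefficients in $c_j(t)$. Since $g^2\sum_j\theta_j^2=g^2m\ge\gamma^2/2$,

$$
\langle H_A\rangle_t\ge\frac{\omega\gamma^2\kappa}{16R^2}\,t\qquad\text{for }2/\kappa\le t\le t_N. \tag{31}
$$

### 6.3 Truncation to a bounded coupling

To meet assumption (2), restrict the atoms to $\mathcal N=\sum_jc_j^\dagger c_j\le N/4$. The Hilbert space is then finite dimensional, and $\|\Theta\|\le2\sqrt{mN/4}\le N$. The restriction can only raise $F$, and $F(0)=0$. Hence $\varphi_N(q)\ge Kq^2/4$, and Eq. (4) holds at $q_*=0$ for every $r$.

It remains to show that the restriction hardly affects the dynamics. For any unit vector $(\zeta_j)$, the unrestricted evolution gives

$$
\sum_j\zeta_jc_j(t)=\text{free part}-i\int_0^tf(s)x(s)\,ds,\qquad
\|f\|_2^2\le2g^2t_N\le\frac{2\pi\gamma^2}{\omega},
$$

by Parseval's identity. Insert the Neumann series for $x$. Young's inequality bounds the resulting test functions in $L^2$, and Bessel's inequality bounds the contribution of $g\Theta_0$. Thus the atomic covariance matrix $V$, normalized to $1/2$ in vacuum, satisfies $\|V\|\le C$ for $t\le t_N$.

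For a centered Gaussian state and small $y>0$,

$$
\langle(1+y)^{\mathcal N}\rangle=\det\big[1-y(V-\tfrac12)\big]^{-1/2}\le e^{y\langle\mathcal N\rangle+Cy^2N}.
$$

By Eq. (30), $\langle\mathcal N\rangle\le N/8$ for large $N$ and $t\le c_0N\le t_N$, with a small constant $c_0$. A small fixed $y$ then shows that $\mathcal N\ge N/4-1$ has exponentially small probability.

The restricted evolution is obtained by deleting the matrix elements of $gx\Theta$ that cross the cutoff. The deleted operator acts only on this exponentially unlikely event, and its atomic factor has norm $O(N)$. The fourth moments of $x$ and $\mathcal N$ are polynomially bounded in $N$, by Gaussianity and Eq. (30). Duhamel's formula and the Cauchy–Schwarz inequality therefore show that the two states, and their values of $\langle H_A\rangle$, differ by exponentially small amounts.

Equation (31) now gives, for the restricted model,

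$$
\liminf_{N\to\infty}e(\sigma_{c_0N})\ge\frac{c_0\,\omega\gamma^2\kappa}{16R^2}>0 .
$$

The range $t=o(N)$ in Eq. (9) cannot be enlarged in general.

## 7. Conclusions, outlook, and open challenges

For a constant dispersive shift, a lossy cavity mode adds energy and removes entropy at rates bounded independently of the atom number. As a result, the self-consistent phases of an arbitrary interacting gas persist for all $t=o(N)$, and this scale is optimal. The loss-induced steady states of Refs. [6–10] cannot replace such a phase earlier.

The result has three limitations.

- The constants are not sharp. In a fast cavity the actual heating rate can be far below $\kappa K$.
- At fixed $b>0$, the bound is useful only for $\kappa t\ll b^{-2}$ and retains an $N$-independent error. Going further seems to require information about damping inside the gas.
- A small excess free energy per atom controls the observables of Section 5.1, but it does not by itself control the condensate fraction. Whether the phase coherence of a lattice supersolid lasts as long as its density order is not settled here.
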